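# Distributed Lower Bounds for Minimal Dominating Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

A set $D$ of nodes of a graph is a *minimal dominating set* if every node lies in $D$ or has a neighbor in $D$, and no proper subset of $D$ has this property. Every maximal independent set (MIS) is such a set, so distributed MIS algorithms solve the problem in polylogarithmic time. Lower bounds for MIS do not carry over, and to the best of our knowledge nothing beyond the classical $\Omega(\log^* n)$ bound was known.

We show that, in the LOCAL model on graphs with $n$ nodes and maximum degree $\Delta$, randomized algorithms need $\Omega(\min\{\log\Delta/\log\log\Delta,\ \sqrt{\log n/\log\log n}\})$ rounds. Deterministic algorithms need $\Omega(\min\{\Delta^{1/3},\ \log n/\log\log n\})$ rounds. Both bounds hold on line graphs. Hence the round complexity of the problem is $\log^{\Theta(1)} n$, with or without randomness.

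## 1 Introduction

Given a network $H$ with $n$ nodes and maximum degree at most $\Delta$, the minimal dominating set problem asks for a dominating set from which no node can be removed. Minimality refers to inclusion, and there is no requirement on the size of the set. Sequentially, a greedy pass solves the problem. In a distributed system, the standard solution is to compute an MIS.

It is natural to ask whether this detour wastes time. A dominating set is trivial to find, and a minimal one may contain many adjacent nodes. On a cycle, a minimal dominating set never gives the same output to three consecutive nodes. It therefore yields a 3-coloring in constant time, and the $\Omega(\log^* n)$ bounds of Linial [19] and Naor [21] apply. We are not aware of a stronger bound, so an $O(\log^* n)$-round algorithm for all graphs had not been excluded.

The freedom to choose adjacent nodes does help. Line graphs of 2-colored graphs are standard hard instances for MIS [3], yet they admit a constant-time algorithm for minimal dominating sets (Observation 1).

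**Our Contributions.** We prove that the problem is nevertheless hard.

**Theorem 1.** *Every randomized LOCAL algorithm that finds a minimal dominating set with probability at least $1/2$ needs*
$$\Omega\left(\min\left\{\frac{\log\Delta}{\log\log\Delta},\ \sqrt{\frac{\log n}{\log\log n}}\right\}\right)$$
*rounds, even on line graphs.*

**Theorem 2.** *Even on line graphs of forests, every deterministic LOCAL algorithm for minimal dominating sets needs*
$$\Omega\left(\min\left\{\Delta^{1/3},\ \frac{\log n}{\log\log n}\right\}\right)$$
*rounds. On the same graphs, randomized algorithms with success probability $1-1/n$ need $\Omega(\min\{\Delta^{1/3},\ \log\log n/\log\log\log n\})$ rounds.*

In particular, an algorithm with running time $f(\Delta)+O(\log^* n)$ must have $f(\Delta)=\Omega(\Delta^{1/3})$. Both theorems are nearly tight for suitable degrees, by the MIS algorithms listed below:

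- For $\Delta=\lceil 2^{\sqrt{\log n}}\rceil$, the randomized complexity is $\sqrt{\log n}$ up to a factor $O(\log\log n)$.
- For $\Delta=\lceil\log^3 n\rceil$, the deterministic complexity is $\log n$ up to a factor $O((\log\log n)^2)$.

Both proofs use one structural fact. A minimal dominating set in the line graph of $G$ yields an independent set and a matching in $G$, such that each vertex is dominated by the former or covered by the latter. An algorithm may mix these two options freely, so we have to obstruct both at once.

**Related Work.** An MIS can be found with randomness in $O(\log n)$ rounds [1, 20] and in $O(\log\Delta)+\mathrm{poly}(\log\log n)$ rounds [14, 22]. Deterministic bounds include $O(\Delta+\log^* n)$ [7] and $O(\log^2\Delta\cdot\log n)$ [13].

Kuhn, Moscibroda and Wattenhofer [17] proved the bound of Theorem 1 for MIS and for approximating minimum-size dominating sets; see also [12]. A minimal dominating set need be neither independent nor small, so neither result applies to it. Khoury and Schild raised the randomized MIS bound to $\Omega(\sqrt{\log n})$ [15] and recently to $\Omega(\log n/\log\log n)$ [16]. The graphs in Section 4 are a variant of those of Balliu, Ghaffari, Kuhn and Olivetti [6]. To study node-averaged complexity, they inserted cliques into the cluster trees of [17] and took random lifts. We prove all properties of these graphs that we need.

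Section 5 uses round elimination [8, 9]. Balliu et al. [3] used this technique to obtain the deterministic $\Omega(\log n/\log\log n)$ bound for maximal matching and MIS. Balliu, Brandt, Kuhn and Olivetti treated dominating sets of bounded induced outdegree [4, 5] and ruling sets [5]. From [5] we borrow the idea of labeling vertices with sets of colors, where larger sets earn more unconstrained edges and each eliminated round adds a color. Our problem family extends this idea to allow for the matching.

Kutten et al. [18] proved lower bounds for minimal *connected* dominating sets, where connectivity makes the problem global.

## 2 Preliminaries

All graphs are simple and undirected. We write $N(S)$ for the set of neighbors of a vertex set $S$, and $N[S]=N(S)\cup S$. We let $[c]=\{1,\dots,c\}$, and $\log$ has base 2.

In the LOCAL model, nodes know $n$ and $\Delta$ and have distinct identifiers from $[n]$. A larger identifier space only makes problems harder. In a randomized algorithm, each node also has a private random string. The output of a node after $T$ rounds is a function of the subgraph induced by the nodes within distance $T$, together with their identifiers and random strings. Other usual conventions, such as port numbers, change $T$ by at most a constant.

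Our networks are line graphs $H=L(G)$. We speak of *vertices* of $G$ and *nodes* of $H$, so nodes are edges of $G$. Adding isolated edges to $G$ pads an instance to exactly $n$ nodes.

Two edges *meet* if they share an endpoint; every edge meets itself. A set $F\subseteq E(G)$ *dominates* each edge that meets a member of $F$. An edge is *private* for $f\in F$ if it meets $f$ and no other member of $F$. A dominating set $F$ of $L(G)$ is minimal exactly if each of its members has a private edge.

## 3 A Relaxed View of Edge Domination

We first note why hardness of maximal matching is not enough.

**Observation 1.** *If $G$ is given with a proper 2-coloring, a minimal dominating set of $L(G)$ can be computed in $O(1)$ rounds.*

*Proof.* Every non-isolated white vertex proposes one incident edge. Let $C$ be the set of black vertices that receive a proposal. Each vertex of $C$ accepts all proposals from white vertices that have a neighbor outside $C$. If there are none, it accepts one arbitrary proposal.

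All vertices of $C$ are covered, and an uncovered white vertex has all its neighbors in $C$. Thus the accepted edges dominate. An accepted edge of the first kind has a private edge leading to a black vertex outside $C$. One of the second kind is its own private edge. ∎

Now let $G$ be arbitrary, fix a total order on its edges, and let $F$ be any set of edges. Call a vertex *free* if it lies on no edge of $F$, and let $I(F)$ be the set of free vertices. Let $M(F)$ consist of those edges of $F$ that precede all other edges of $F$ that they meet. Then $M(F)$ is a matching. Moreover, a dominated edge cannot have two free endpoints.

**Lemma 3.1.** *Suppose that every edge of $F$ at the vertex $u$ has a private edge. Then $u$ is free, has a free neighbor, or is an endpoint of an edge of $M(F)$.*

*Proof.* Let $f=xy\in F$ have a private edge $g$, and suppose that $x$ lies on another edge of $F$. Then $g$ avoids $x$, so $g=yw$ with $w\ne x$. Since $g$ meets no other edge of $F$, we obtain:

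$(*)$ $f$ is the only edge of $F$ at $y$, and the neighbor $w$ of $y$ is free.

Suppose that $u$ lies on at least two edges of $F$. By $(*)$ with $x=u$, their other endpoints lie on no further edge of $F$. Hence the first of these edges belongs to $M(F)$.

Suppose that $u$ lies on exactly one edge $f=xu$ of $F$. If $x$ lies on no other edge of $F$, then $f\in M(F)$. Otherwise, $(*)$ with $y=u$ provides a free neighbor of $u$. ∎

**Corollary 3.2.** *If $F$ is a minimal dominating set of $L(G)$, then $I(F)$ is independent, and $M(F)$ covers every vertex outside $N[I(F)]$.*

## 4 Hiding a Large Independent Set

We prove Theorem 1 by constructing a graph $G$ with an independent set $B$ that has three properties:

1. Every matching covers only a small part of $B$.
2. Every independent set is adjacent to only a small part of $B$.
3. A fast algorithm can place only a small part of $B$ into an independent set.

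Together, they contradict Corollary 3.2. Throughout the section, $k$ is a sufficiently large integer, and
$$\beta=k^4,\qquad \Gamma=\beta^{k+2},\qquad d_j=2\beta^j-1 .$$

### 4.1 Building the clusters

A *type* is a sequence $\tau=(i_1,\dots,i_m)$ with entries in $\{0,\dots,k\}$, length $0\le m\le k+1$, and $i_{l+1}\ne i_l+1$ for all $l<m$. We write $\varepsilon$ for the empty type, $\tau j$ for $\tau$ with $j$ appended, and $\tau^-$ for $\tau$ without its last entry.

The base graph $G_0$ has a cluster $V_\tau$ of vertices for each type, with sizes
$$|V_\varepsilon|=\beta^{(k+1)(k+2)},\qquad |V_{\tau j}|=|V_\tau|\cdot d_j/\beta^{j+1}.$$
All these sizes are multiples of $\beta^{k+1}$. For each nonempty type $\tau j$ we add two kinds of edges:

- Split $V_\tau$ into groups of size $\beta^{j+1}$, and $V_{\tau j}$ into equally many groups of size $d_j$. Join corresponding groups completely.
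- Split $V_{\tau j}$ into cliques of size $\beta^{j+1}$.

**Observation 2.** *A vertex of type $\varepsilon$ has $d_j$ neighbors of type $(j)$ for each $j\in\{0,\dots,k\}$, and no others. If $\tau$ has length at most $k$ and ends in $i$, then the neighbors of a vertex of type $\tau$ are:*

- *$d_j$ vertices of type $\tau j$, for each $j\in\{0,\dots,k\}\setminus\{i+1\}$;*
- *$\beta^{i+1}$ vertices of type $\tau^-$ and $\beta^{i+1}-1$ vertices of type $\tau$, which makes $d_{i+1}$ together.*

All degrees in $G_0$ are at most $\Gamma$. Since $|V_{\tau j}|\le 2|V_\tau|/\beta$, the graph has at most $2|V_\varepsilon|$ vertices.

### 4.2 Lifting the base graph

Let $q=\Gamma^{2k+5}$. A *lift* of $G_0$ replaces each vertex by $q$ copies and each edge by a perfect matching between the copies of its endpoints. Copies inherit their type, so Observation 2 remains true.

In a lift, let $B$ be the set of vertices of type $\varepsilon$, and $A_j$ the set of vertices of type $(j)$. Call a vertex *good* if the vertices within distance $k$ of it induce a tree.

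**Lemma 4.1.** *There is a lift $G$ of $G_0$ with the following properties.*

*(a) In each of $B$ and $A_0$, at most a $1/\beta$ fraction of the vertices is not good.*

*(b) For each $j$, every independent set contains at most $k^2|A_j|/\beta^{j+1}$ vertices of $A_j$.*

*Proof.* Choose the perfect matchings independently and uniformly at random.

For (a), explore from a fixed vertex in breadth-first order, revealing all edges at vertices within distance $k$. Fewer than $m=\Gamma^{k+2}$ edges are revealed. The far endpoint of each new edge is uniform among at least $q-m$ copies, of which at most $m$ were discovered before. Hence the vertex fails to be good with probability at most $m^2/(q-m)\le 2/\Gamma$. By Markov's inequality, (a) fails with probability at most $4\beta/\Gamma$.

For (b), put $t=k^2$ and consider one clique of size $s=\beta^{j+1}$ in $V_{(j)}$. Fix a set of $tq$ of its $sq$ copies, containing $a_i\le q$ copies of the $i$-th vertex. This set is independent with probability at most
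$$\prod_{i<i'}\left(1-\frac{a_{i'}}{q}\right)^{a_i}\le\exp\Big(-\frac1q\sum_{i<i'}a_ia_{i'}\Big)\le \exp\Big(-\frac{t(t-1)q}{2}\Big).$$
The last step uses $\sum_i a_i^2\le tq^2$. There are at most $(es/t)^{tq}\le s^{tq}$ such sets. For large $k$ we have $\ln s\le 4(k+1)\ln k\le (t-3)/2$, so some such set is independent with probability at most $e^{-q}$.

There are fewer than $q$ cliques. With positive probability, therefore, (a) holds and none of these lifted cliques contains an independent set of size $tq$. As $A_j$ consists of $|A_j|/(sq)$ lifted cliques, (b) follows. ∎

Fix such a graph $G$. For large $k$, its line graph has at most $\beta^{(k+2)(3k+7)}\le k^{13k^2}$ nodes and maximum degree at most $2\Gamma\le k^{5k}$.

**Lemma 4.2.** *Every minimal dominating set $F$ of $L(G)$ satisfies $|I(F)\cap B|\ge |B|/2$.*

*Proof.* All neighbors of $B$ lie in $A=A_0\cup\dots\cup A_k$, and $|A|\le 2(k+1)|B|/\beta$. The matching $M(F)$ covers at most $|A|$ vertices of $B$.

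A vertex of $A_j$ has $\beta^{j+1}$ neighbors in $B$. By Lemma 4.1(b), at most $k^2|A|$ vertices of $B$ have a neighbor in $I(F)$. By Corollary 3.2, all remaining vertices of $B$ are free. Finally, $(k^2+1)|A|\le |B|/2$ for large $k$. ∎

### 4.3 Comparing views

We show that good vertices of $B$ and $A_0$ look alike. We use color refinement: let $\chi_0$ be constant, and let $\chi_r(v)$ consist of $\chi_{r-1}(v)$ and the multiset of values $\chi_{r-1}(w)$ over the neighbors $w$ of $v$.

For a type $\tau=(i_1,\dots,i_m)$, call position $l$ *$r$-visible* if
$$i_l+r-(m-l)>k .$$
The *signature* $\sigma_r(\tau)$ is the suffix of $\tau$ that starts at the first $r$-visible position. It is empty if there is no such position.

**Lemma 4.3.** *Let $0\le r\le k$. If the types of two vertices have length at most $k+1-r$ and agree in $\sigma_r$, then the vertices agree in $\chi_r$.*

*Proof.* We use induction on $r$; the case $r=0$ is trivial. Let $r\ge1$, let $v$ have type $\tau$ of length at most $k+1-r$, and put $s=\sigma_r(\tau)$. The types of $v$ and its neighbors have length at most $k+1-(r-1)$. It therefore suffices to show that $s$ determines $\sigma_{r-1}(\tau)$ and the multiset of signatures $\sigma_{r-1}$ of the neighbors of $v$.

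Visibility of a position depends only on the suffix starting there. Also, a position that is not $r$-visible in $\tau$ is not $(r-1)$-visible in $\tau^-$, $\tau$ or $\tau j$.

If $s\ne\varepsilon$, it follows that
$$\sigma_{r-1}(\tau^-)=\sigma_{r-1}(s^-),\qquad \sigma_{r-1}(\tau)=\sigma_{r-1}(s),\qquad \sigma_{r-1}(\tau j)=\sigma_{r-1}(sj).$$
The multiplicities in Observation 2 depend only on the last entry of $s$, so we are done.

If $s=\varepsilon$, then $\sigma_{r-1}(\tau)=\varepsilon$ and $\sigma_{r-1}(\tau j)=\sigma_{r-1}((j))$. We claim that the multiset consists of $d_j$ copies of $\sigma_{r-1}((j))$ for every $j\in\{0,\dots,k\}$. This is clear for $\tau=\varepsilon$.

Otherwise $\tau$ ends in some $i$, and $i+r\le k$ because the last position is not visible. Hence $i+1\le k$ and $\sigma_{r-1}((i+1))=\varepsilon$. The only missing contribution is the one for $j=i+1$. It is supplied by the $d_{i+1}$ neighbors of types $\tau^-$ and $\tau$, whose signatures are empty. ∎

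**Lemma 4.4.** *The radius-$k$ balls of all good vertices in $B\cup A_0$ are isomorphic as rooted trees.*

*Proof.* Since $\sigma_k(\varepsilon)=\sigma_k((0))=\varepsilon$, any two such vertices agree in $\chi_k$. We build an isomorphism level by level, in the standard way, so that a vertex at depth $h$ and its image agree in $\chi_{k-h}$.

Suppose that $w$ is mapped to $w'$ at depth $h<k$. Their neighbors have the same multiset of values $\chi_{k-h-1}$. If $h>0$, their parents agree in $\chi_{k-h+1}$ and hence in $\chi_{k-h-1}$. So their children can be paired as required. ∎

*Proof of Theorem 1.* Take the largest $k$ with $k^{13k^2}\le n$ and $k^{5k}\le\Delta$. It has the order of magnitude stated in the theorem. Pad $L(G)$ to $n$ nodes and assign the identifiers by a uniformly random bijection. Let $F$ be the output of an algorithm with $T\le k-2$ rounds.

Let $J$ be the set of free vertices without a free neighbor. This set is independent even when the algorithm fails, and it equals $I(F)$ when the algorithm succeeds.

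Whether $v\in J$ is determined by the outputs of the edges at vertices of $N[v]$. These outputs depend only on edges whose endpoints are both within distance $T+2\le k$ of $v$. By Lemma 4.4, all good vertices of $B\cup A_0$ belong to $J$ with the same probability $p$.

Lemma 4.1 gives
$$p\,(1-1/\beta)\,|A_0|\le \mathbb E|J\cap A_0|\le |A_0|/k^2,$$
so $p\le 2/k^2$. Therefore $\mathbb E|J\cap B|\le(p+1/\beta)|B|\le 3|B|/k^2$. By Lemma 4.2 and Markov's inequality, the algorithm succeeds with probability at most $6/k^2<1/2$. The same bound then holds for some fixed assignment of identifiers. ∎

## 5 Eliminating Rounds on Trees

The proof of Theorem 2 has three parts:

1. We embed the conclusion of Corollary 3.2 into a family of labeling problems.
2. We show that a local rule for one of these problems yields a rule of smaller radius for the next, with a controlled increase in error.
3. We turn a fast algorithm for minimal dominating sets into a rule whose error is too small to be possible.

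### 5.1 Defining the problem family

Let $\mathbb T$ be the infinite $d$-regular tree. A *port* is a pair of a vertex and an incident edge. For integers $c\ge0$ and $a,x\ge1$, the problem $\Pi(c,a,x)$ asks for a label on each port. The labels are $\mathsf I$, $\mathsf P$, $\mathsf X$ and the subsets of $[c]$.

The $d$ labels at a vertex form a *legal configuration* if they are of one of three kinds:

- **Independent:** all labels are $\mathsf I$.
- **Pointing:** at least one label is $\mathsf P$, at most $x$ labels are $\mathsf P$ or $\mathsf X$, and all others are $\emptyset$.
- **Colored:** for some nonempty $C\subseteq[c]$, fewer than $a|C|$ labels are $\mathsf X$, and all others are $C$.

The two labels on an edge must not *conflict*. The conflicting pairs are $\mathsf I$ with $\mathsf I$, $\mathsf P$ with any set (including $\emptyset$), and two sets that intersect. In particular, two pointers may face each other, which represents a matching edge.

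A *state* is a pair $(S,S')$ of sets of labels such that no label of $S$ conflicts with a label of $S'$. We think of $S$ as the labels that a vertex may put on an edge, and of $S'$ as those of its neighbor. The state *owns* a color $j\in[c+1]$ if $\mathsf P\notin S'$ and at least one of the following holds:

- $\mathsf P\in S$;
- $j\le c$ and some set in $S$ contains $j$;
- $j=c+1$ and $\mathsf I\in S$.

The state *permits* certain labels of the problem with $c+1$ colors. It always permits $\mathsf X$. It permits $\mathsf I$ if $\mathsf I\in S$, and $\mathsf P$ if $\mathsf P\in S$. It permits $C\subseteq[c+1]$ if $\mathsf P\notin S'$ and it owns every color of $C$.

**Lemma 5.1.** *A label permitted by $(S,S')$ never conflicts with a label permitted by $(S',S)$.*

*Proof.* The label $\mathsf I$ cannot lie in both $S$ and $S'$. If one side permits $\mathsf P$, the other permits no set. If both sides own $j$, then $\mathsf P\notin S\cup S'$. In that case both sides contain a set with $j$, or both contain $\mathsf I$. This contradicts the definition of a state. ∎

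The next lemma is the core of the argument. It lets a vertex commit to its labels before it knows the states of its edges.

**Lemma 5.2.** *For each port $e$ of a vertex, let $\mathcal S_e$ be a nonempty family of states for $\Pi(c,a,x)$. Assume:*

*(H) For every choice of states $(S_e,S'_e)\in\mathcal S_e$, some legal configuration of $\Pi(c,a,x)$ has its label at $e$ in $S_e$, for all $e$.*

*Then $\Pi(c+1,\ a+x+1,\ x+2)$ has a legal configuration whose label at $e$ is permitted by every state of $\mathcal S_e$, for all $e$.*

*Proof (by contradiction).* Put $a'=a+x+1$ and assume that no such configuration exists. Let $W$ be the set of ports that have a state with $\mathsf P\in S'$. For $j\in[c+1]$, let $Y_j$ be the set of ports that have a state not owning $j$. We draw one conclusion from each kind of configuration.

If some nonempty $C\subseteq[c+1]$ had $|\bigcup_{j\in C}Y_j|<a'|C|$, we could put $\mathsf X$ on this union and $C$ elsewhere. So Hall's theorem, applied to $a'$ copies of each color, gives pairwise disjoint sets $E_j\subseteq Y_j$ of size $a'$.

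We cannot put $\mathsf I$ everywhere. So some port $e_0$ has a state with $\mathsf I\notin S$.

Suppose that $|W|\le x+1$ and some port has $\mathsf P\in S$ in all its states. Then we could put $\mathsf P$ on this port, $\mathsf X$ on the remaining ports of $W$, and $\emptyset$ elsewhere. So one of the following two cases applies. In each, we choose states that violate (H).

*Case 1: $|W|\ge x+2$.* At $e_0$, choose a state with $\mathsf I\notin S$. On $W\setminus\{e_0\}$, choose states with $\mathsf P\in S'$. On $E_j\setminus(W\cup\{e_0\})$, choose states that do not own $j$. Choose the other states arbitrarily.

The port $e_0$ excludes the independent configuration. On the at least $x+1$ ports of $W\setminus\{e_0\}$, no label in $S$ is a set, because sets conflict with $\mathsf P$. This excludes pointing configurations.

For $j\le c$, no port of $E_j\setminus\{e_0\}$ offers a set containing $j$. On $W$ we have just seen this. Outside $W$ we have $\mathsf P\notin S'$, so such a set would make the state own $j$. A configuration colored with $C$ would thus need at least $a'|C|-1\ge a|C|$ labels $\mathsf X$, which is illegal.

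*Case 2: $|W|\le x+1$, and every port has a state with $\mathsf P\notin S$.* On $E_j\setminus W$, choose states that do not own $j$. They have $\mathsf P\notin S'$, and therefore also $\mathsf P\notin S$. On all other ports, choose states with $\mathsf P\notin S$.

No port offers $\mathsf P$, which excludes pointing configurations. Since $a'>x+1$, the set $E_{c+1}\setminus W$ is nonempty. Its ports do not offer $\mathsf I$, which excludes the independent configuration.

For $j\le c$, no port of $E_j\setminus W$ offers a set containing $j$. A configuration colored with $C$ would need at least $a'|C|-(x+1)\ge a|C|$ labels $\mathsf X$, which is again illegal. ∎

We define
$$\Pi_t=\Pi(t,\ t^2+t+1,\ 2t+1).$$
Lemma 5.2 then leads exactly from $\Pi_t$ to $\Pi_{t+1}$.

### 5.2 Saving one round

Give every port of $\mathbb T$ an independent uniform value in $[0,1)$. Almost surely these values are distinct, and we use them to break ties between ports. Let $U_r(v)$ be the set of ports at vertices within distance $r$ of $v$.

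A *rule of radius $r$* assigns a legal configuration to each vertex $v$, as a measurable function of the values on $U_r(v)$. We require that it commutes with the automorphisms of $\mathbb T$. Its *error* is the probability that the labels on a given edge conflict. The thresholding in the next proof follows [3, 9].

**Lemma 5.3.** *Let $r\ge1$ and $p>0$, and let $\Pi_t$ have at most $\Lambda$ labels. If $\Pi_t$ has a rule of radius $r$ with error at most $p$, then $\Pi_{t+1}$ has a rule of radius $r-1$ with error at most*
$$6d\cdot4^{\Lambda}\cdot p^{1/(3d+3)}.$$

*Proof.* We may assume $p<1$. Put $\delta=p^{1/3}$ and $\gamma=\delta^{1/(d+1)}$.

For an edge $e=uv$, let $Z_e=U_{r-1}(u)\cup U_{r-1}(v)$. Let $S(u,e)$ be the set of labels that $u$ puts on $e$ with conditional probability at least $\delta$, given the values on $Z_e$. The actual label lies outside $S(u,e)$ with probability at most $\Lambda\delta$.

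The sets $U_r(u)\setminus Z_e$ and $U_r(v)\setminus Z_e$ are disjoint. Hence the two labels on $e$ are independent given the values on $Z_e$. If $S(u,e)$ and $S(v,e)$ contain conflicting labels, a conflict has conditional probability at least $\delta^2$. So the *actual pair* $(S(u,e),S(v,e))$ fails to be a state with probability at most $p/\delta^2=\delta$.

Let $\mathcal S(u,e)$ be the family of states that equal the actual pair with conditional probability at least $\gamma$, given the values on $U_{r-1}(u)$. If the families at $u$ are nonempty and satisfy (H), the new rule outputs a configuration provided by Lemma 5.2. It takes the lexicographically first one, with the ports ordered by their values. Otherwise it outputs $\mathsf I$ everywhere. This is a rule of radius $r-1$.

We bound two bad events at $u$.

First, the actual pair of some edge $e$ at $u$ may be missing from $\mathcal S(u,e)$. This includes the case of an empty family. There are at most $4^\Lambda$ states, so this event has probability at most $d(\delta+4^\Lambda\gamma)$.

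Second, some choice of states from the families may violate (H). The sets $Z_e\setminus U_{r-1}(u)$ are pairwise disjoint for the $d$ edges at $u$. Given the values on $U_{r-1}(u)$, the actual pairs are therefore independent, and they equal the violating choice with probability at least $\gamma^d$. When they do, the old rule puts a label outside $S(u,e)$ on some edge $e$, because its configuration is legal. Hence the second event has probability at most $d\Lambda\delta/\gamma^d=d\Lambda\gamma$.

Together, the two events have probability at most $3d\cdot4^\Lambda\gamma$. If neither occurs at either endpoint of an edge, then Lemma 5.1 excludes a conflict on it. ∎

**Lemma 5.4.** *Let $r\ge1$ and $d\ge\max\{16,\,3r^3\}$. Every rule of radius $r$ for $\Pi_0$ has error at least $2^{-d^{3r}}$.*

*Proof.* Put $\Lambda=2^r+3$ and $K=6d\cdot4^\Lambda$. Let $p>0$ be any upper bound on the error. Applying Lemma 5.3 $r$ times gives a rule of radius $0$ for $\Pi_r$ with error at most $K^2p^{(3d+3)^{-r}}$.

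We have $d>2r+1$ and $d\ge r(r^2+r+1)$. So every legal configuration of $\Pi_r$ contains $\mathsf I$, or both $\mathsf P$ and $\emptyset$, or a nonempty set. In each case it contains labels $\lambda,\lambda'$, possibly equal, that conflict. Some fixed such pair occurs with probability at least $1/\Lambda^2$.

By symmetry, a given port carries $\lambda$ with probability at least $1/(d\Lambda^2)$, and the same holds for $\lambda'$. At radius $0$, the endpoints of an edge act independently. The error is therefore at least $(d\Lambda^2)^{-2}\ge K^{-2}$.

Comparing the two bounds gives
$$\log(1/p)\le4(3d+3)^r\big(2^{r+1}+6+\log(6d)\big)\le d^{3r}.$$
The last inequality holds for $r=1$ because $d\ge16$. Each increment of $r$ multiplies the middle term by at most $2(3d+3)\le d^3$. ∎

### 5.3 Returning to the LOCAL model

To simulate an algorithm on $L(\mathbb T)$, we reuse identifiers at distant nodes, as in [10].

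**Lemma 5.5.** *Let $\mathcal A$ be a $T$-round algorithm for minimal dominating sets on $n$-node line graphs of forests with maximum degree at most $\Delta$. Suppose that it fails with probability at most $\eta$. Put $r=3T+8$, and assume $2d\le\Delta$ and $(2d)^r\le\sqrt n$. Then $\Pi_0$ has a rule of radius $r$ with error at most $\eta+\sqrt n\,e^{-\sqrt n}$.*

*Proof.* Each edge of $\mathbb T$ adds its two port values modulo $1$. From the result it extracts a priority, a random string for $\mathcal A$, and $n$ real numbers $z_1,\dots,z_n$, all independent and uniform.

Put $\ell=2T+6$. A node of $L(\mathbb T)$ takes as its identifier the least $i$ for which its number $z_i$ is the smallest among all nodes within distance $\ell$. Nodes within distance $\ell$ of each other never get the same identifier. A ball of radius $\ell$ has at most $(2d)^\ell\le\sqrt n$ nodes. Hence a node remains without an identifier with probability at most $(1-1/\sqrt n)^n\le e^{-\sqrt n}$.

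A node joins $F$ if all nodes within distance $T$ have identifiers and $\mathcal A$ selects it. We define $M(F)$ using the priorities. A free vertex outputs $\mathsf I$ on all ports. Every other vertex outputs one $\mathsf P$ and otherwise $\emptyset$. It points along its edge of $M(F)$ if it has one, else toward a free neighbor if it has one, and else along any edge. Ties are broken by port values.

These configurations are legal for $\Pi_0$. The configuration at $v$ is determined by the outputs and priorities of the edges at vertices of $N[v]$. So the rule has radius $2+T+\ell=r$.

Fix an edge $e=uv$. Let $H_e$ be the subgraph of $L(\mathbb T)$ induced by the nodes within distance $T+3$ of $e$. It is the line graph of a tree and has at most $\sqrt n$ nodes. With probability at least $1-\sqrt n\,e^{-\sqrt n}$, they all have identifiers, which are then distinct.

Condition on such identifiers, and pad $H_e$ with isolated nodes that carry the unused ones. With probability at least $1-\eta$, the algorithm succeeds on this instance. Its outputs within distance $3$ of $e$ agree with $F$. Hence $e$ is dominated by $F$, and every edge of $F$ at $u$ or $v$ has a private edge in $\mathbb T$.

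In this case $u$ and $v$ are not both free. If one of them points along $e$, then by Lemma 3.1 either $e\in M(F)$ or the other endpoint is free. The opposite label is then $\mathsf P$ or $\mathsf I$. So there is no conflict on $e$. ∎

*Proof of Theorem 2.* Let $n$ and $\Delta$ be sufficiently large, and let $r=3T+8$.

For a deterministic algorithm, take $d=\min\{\lfloor\Delta/2\rfloor,\lceil\log^3n\rceil\}$. Suppose that $3r^3\le d$ and $d^{3r}\le\sqrt n$. Lemmas 5.4 and 5.5 with $\eta=0$ give
$$\sqrt n\,e^{-\sqrt n}\ge2^{-\sqrt n},$$
which is false for large $n$. Hence
$$r>\min\Big\{(d/3)^{1/3},\ \frac{\log n}{6\log d}\Big\}=\Omega\Big(\min\Big\{\Delta^{1/3},\ \frac{\log n}{\log\log n}\Big\}\Big).$$

For a randomized algorithm, take $d=\min\{\lfloor\Delta/2\rfloor,\lceil(\log\log n)^3\rceil\}$. Suppose that $3r^3\le d$ and $d^{3r}\le\frac12\log n$. The same lemmas with $\eta=1/n$ give
$$1/n+\sqrt n\,e^{-\sqrt n}\ge1/\sqrt n,$$
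which is also false. Hence $r=\Omega(\min\{\Delta^{1/3},\ \log\log n/\log\log\log n\})$. ∎

## 6 Conclusion and Outlook

We showed that inclusion-minimality alone forces a polylogarithmic number of rounds on algorithms for domination. Two quantitative gaps remain. The randomized complexity lies between $\Omega(\sqrt{\log n/\log\log n})$ and $O(\log n)$, and we do not know whether the nearly logarithmic MIS bound of [16] extends to minimal dominating sets. For running times of the form $f(\Delta)+O(\log^*n)$, the optimal $f$ lies between $\Omega(\Delta^{1/3})$ and $O(\Delta)$.

Our hard networks contain large cliques. It would also be interesting to determine the complexity on trees, where much is known about locally checkable problems of bounded degree [11].
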